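\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}

\numberwithin{equation}{section}

\def\Pd{{\mathbb{P}}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Preferential attachment with transitive edge-steps]{Condensation and positive clustering in a preferential attachment random graph with transitive edge-steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study preferential attachment with edge-steps when existing vertices prefer to close triangles. At each time, with probability $p$ a new vertex is attached preferentially. Otherwise two existing vertices are joined, with probability proportional to the product of their degrees times $(1+m)^\theta$, where $m$ is the number of triangles the new edge would create. For $\theta=0$ the \textit{global clustering coefficient} is known to decay polynomially. We prove that for every $\theta>0$, with positive probability, it converges to $(2-p)(3-2p)/(6-p)$, the degrees follow a power law, and the \textit{clique number} is asymptotic to $\sqrt{2(1-p)t}$. We also locate a phase transition at $\theta_c=p/(2-p)$. Above $\theta_c$ the edges condense almost surely. Below $\theta_c$ the process is bistable: also with positive probability, the clustering coefficient vanishes and the clique number is $t^{(1-p)/(2-p-\theta)+o(1)}$.
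\end{abstract}

\maketitle

\section{Introduction}

A growing network acquires edges in two ways: newcomers link to existing members, and existing members link to each other. Measurements on collaboration networks \cite{N01} show that a link of the second kind is more likely when its ends have large degrees, and also when they have many common neighbors. The first effect is \textit{preferential attachment} \cite{BA99}, which has an extensive rigorous theory. The second is \textit{transitivity}, or triadic closure, which is the usual explanation for the high clustering of real networks.

Alves, Ribeiro and Sanchis \cite{ARS19} determined how much clustering the links between existing vertices produce when they are governed by degrees alone, in a special case of the model of Cooper and Frieze \cite{CF03}. They found cliques of polynomial size, but a clustering coefficient that tends to zero. On the statistical side, Inoue, Pham and Shimodaira \cite{IPS} introduced a model in which the two effects multiply, and fitted it to data with a factor $(1+m)^\theta$ for $m$ common neighbors. They remark that they know of no theoretical result on how this exponent affects the structure of a growing network.

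In this paper we insert that factor into the model of \cite{ARS19}. We show that any $\theta>0$ creates a new phase with positive clustering, and we find the value of $\theta$ at which the phase described in \cite{ARS19} disappears.

\subsection{A preferential attachment dynamic with transitive edge-steps}
Fix $p\in(0,1)$ and $\theta\ge0$, and let $G_1$ be one vertex with a loop. We write $d_t(u)$ for the degree of $u$ in the multigraph $G_t$. If $u$ and $v$ are distinct and not adjacent, $m_t(u,v)$ denotes their number of common neighbors, and otherwise $m_t(u,v)=0$. So $m_t(u,v)$ is the number of triangles that a new edge $uv$ would create. We obtain $G_{t+1}$ from $G_t$ by one of two operations.
\begin{itemize}
\item \textit{Vertex-step}, with probability $p$. A new vertex is joined to a vertex $u$ chosen with probability $d_t(u)/2t$. The new vertex is a \textit{child} of $u$.
\item \textit{Edge-step}, with probability $1-p$. An edge $uv$ is added, where the ordered pair $(u,v)$ is chosen with probability proportional to
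\[
d_t(u)\,d_t(v)\,\bigl(1+m_t(u,v)\bigr)^\theta .
\]
\end{itemize}
Loops and repeated edges are allowed. The case $\theta=0$ is exactly the model of \cite{ARS19}. The edge-step is the rule of \cite{IPS} with linear dependence on the degrees, except that a repeated edge gets no reward for common neighbors. In the two data sets of \cite{IPS} the fitted powers of the degrees are $0.93$ and $0.84$, and the fitted values of $\theta$ are $2.50$ and $3.05$.

\subsection{Clustering coefficient and clique number}
Let $\mathcal T(G)$ and $\mathcal C(G)$ be the numbers of triangles and of paths of length two (\textit{cherries}) in $G$, both counted without multiplicities. The global clustering coefficient is $\tau(G)=3\mathcal T(G)/\mathcal C(G)$. The clique number is denoted by $\omega(G)$.

The coefficient $\tau$ vanishes in the limit for the Barab\'asi--Albert model \cite{BR03}, for its affine version \cite{EN11} and for the Holme--Kim model \cite{ORS18}. Positive limits are known when vertices have positions in space \cite{JM15}, and for some models in which each newcomer closes triangles on arrival \cite{OS13}. For our model with $\theta=0$, the results of \cite{ARS17,ARS19} give, with high probability,
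\begin{equation}\label{eq:old}
\omega(G_t)=t^{\frac{1-p}{2-p}+o(1)},\qquad \tau(G_t)=t^{-(2-p)+\frac{3(1-p)}{2-p}+o(1)} .
\end{equation}
The lower bound on $\omega$ was sharpened in \cite{DD26}, and time-dependent $p$ is treated in \cite{ARS23}. Our main result shows that any amount of transitivity can change this picture completely.

\begin{theorem}[The clique phase]\label{thm:clique}
For every $\theta>0$, with positive probability all of the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] $\omega(G_t)\sim\sqrt{2(1-p)t}$. Thus a single clique contains all but $o(t)$ of the edges added by edge-steps.
\item[(ii)] $\displaystyle\tau(G_t)\longrightarrow\frac{(2-p)(3-2p)}{6-p}$.
\item[(iii)] For each $k\ge 1$, the proportion of vertices of degree at least $k$ converges to $\int_0^1(1-y^{p/2})^{k-1}dy$, which is of order $k^{-2/p}$.
\end{enumerate}
\end{theorem}

None of these limits depends on $\theta$, and the limit in (ii) exceeds $1/5$ however rare the edge-steps are. For small $\theta$ this phase coexists with a second one, in which the exponents of \eqref{eq:old} vary continuously. Put
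\[
\theta_c:=\frac p{2-p},\qquad\text{and, for }\theta<\theta_c,\qquad \kappa:=\frac{1-p}{2-p-\theta}.
\]

\begin{theorem}[The dispersed phase]\label{thm:disp}
If $0\le\theta<\theta_c$, then with positive probability
\[
\omega(G_t)=t^{\kappa+o(1)}\qquad\text{and}\qquad\tau(G_t)=t^{-(2-p)+3\kappa+o(1)}\longrightarrow0 .
\]
\end{theorem}

The proofs show that the probability in either theorem can be made as close to one as we like by a suitable choice of the initial graph.

\subsection{Condensation}
We say that the process \textit{condenses} if a positive fraction of the total degree escapes to vertices of unbounded degree, that is, if
\[
\lim_{D\to\infty}\limsup_{t\to\infty}\frac1t\sum_v d_t(v)\one\{d_t(v)>D\}>0 .
\]

\begin{theorem}[Phase transition]\label{thm:phase}
The probability that the process condenses is $0$ if $\theta=0$, lies strictly between $0$ and $1$ if $0<\theta<\theta_c$, and is $1$ if $\theta>\theta_c$.
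\end{theorem}

The threshold has a simple meaning: $\theta<\theta_c$ exactly when the limiting degree distribution of the model without transitivity has a finite moment of order $1+\theta$. We expect that for $\theta>\theta_c$ the conclusions of Theorem~\ref{thm:clique} hold almost surely, but we do not prove this. We also do not show that the two phases are the only possible outcomes, and we do not determine whether condensation is certain at $\theta=\theta_c$.

It is well known for static exponential random graphs that rewarding triangles can cause a collapse into a dense subgraph \cite{S86,CD13}. Bistability under triadic closure was found in \cite{GHP12,DHZ22}, through mean-field models and simulations, for networks with a fixed vertex set and disappearing edges. We are not aware of earlier rigorous results of either kind for a growing scale-free graph.

\subsection{Organization}
In Section~\ref{sec:deg} we encode the normalization of the edge-step in a random clock and bound the degrees in terms of it. In Section~\ref{sec:growth} we bound the clock time that a clique needs to absorb new vertices. Section~\ref{sec:disp} counts triangles and cherries for $\theta<\theta_c$. In Section~\ref{sec:stab} we show that a large clique slows the clock so much that only about $\sqrt t$ vertices can benefit from edge-steps. In Section~\ref{sec:size} we show that these vertices enter the clique a few at a time, which gives its exact size. The three theorems are deduced in Section~\ref{sec:main}.

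\section{Bounds for the degree}\label{sec:deg}

We label each vertex by its time of birth and put
\[
q=1-p,\qquad c_p=1-p/2,\qquad\vartheta=\min\{\theta,1\}.
\]
The letter $C$ denotes constants, and $\ell$ denotes a factor $(\log t)^C$. Both may change from line to line. We write $\mathcal F_t$ for the history up to time $t$, $\Delta_t$ for the maximum degree, and $e_t(u)$ for the part of $d_t(u)$ that comes from edge-steps.

\subsection{The clock}
Let $F_t(u,v)=(1+m_t(u,v))^\theta$ and $F_t(u)=\max_vF_t(u,v)$. The total weight $W_t=\sum_{u,v}d_t(u)d_t(v)F_t(u,v)$ is at least $4t^2$. Define
\[
\sigma_t=\frac{2qt}{W_t}\le\frac q{2t},\qquad R_t(u)=\frac1t\sum_vd_t(v)F_t(u,v),
\]
and note that $2\le R_t(u)\le2F_t(u)\le2(1+d_t(u))^\theta$. Given $\mathcal F_t$, the next step has the following properties.
\begin{itemize}
\item It is an edge-step joining two given vertices $u\neq v$ with probability $\sigma_td_t(u)d_t(v)F_t(u,v)/t$.
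\item It is an edge-step that creates no triangle with probability at most $2t\sigma_t$. This covers all loops and repeated edges.
\item The mean increase of the degree of $u$ is $p\,d_t(u)/2t$ through vertex-steps and $\sigma_tR_t(u)d_t(u)$ through edge-steps.
\end{itemize}
The \textit{clock time} of a set of times is the sum of $\sigma_s$ over it. We write $\sigma[a,t)=\sum_{a\le s<t}\sigma_s$.

\begin{lemma}\label{lem:conc}
Let $X_s$ be a sum of adapted increments in $[0,M]$ and let $A_s$ be its compensator, the sum of their conditional means. Let $0<\eta\le1/2$. With probability at least $1-2e^{-\log^2t}$,
\[
|X_s-A_s|\le\eta A_s+M\eta^{-1}\log^2t\qquad\text{for all }s.
\]
\end{lemma}

\begin{proof}
Apply the maximal inequality to the standard supermartingales $\exp\{(\lambda X_s-(e^\lambda-1)A_s)/M\}$ with $\lambda=\pm\eta$.
\end{proof}

In particular, if an event can occur at most once, its conditional probabilities add up to at most $C\log^2t$. For each $t$ we apply Lemma~\ref{lem:conc} to polynomially many sums only. Hence, almost surely, all these bounds hold for all large $t$. Lemmas~\ref{lem:deg} and~\ref{lem:abs} are to be read in this sense.

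On two occasions we change the rule for the edge-steps up to a fixed time $n$. The resulting law is absolutely continuous with respect to $\Pd$, because every finite history has positive $\Pd$-probability. The error probability in Lemma~\ref{lem:conc} does not depend on $n$, so its bounds then hold for all $t\ge n$ with probability tending to one as $n\to\infty$.

\subsection{Growth of a single degree}

\begin{lemma}\label{lem:deg}
If $u\le a\le s\le t$ and $d_a(u)\ge\log^6t$, then
\begin{equation}\label{eq:deg}
\log\frac{d_s(u)}{d_a(u)}=\frac p2\log\frac sa+\sum_{i=a}^{s-1}\sigma_iR_i(u)+O\Bigl(\frac{\log^2t}{\sqrt{d_a(u)}}\Bigr).
\end{equation}
This remains true with $\sigma_iR_i(u)$ replaced by $(e_{i+1}(u)-e_i(u))/d_i(u)$. Moreover, for all $u\le s\le t$,
\begin{equation}\label{eq:degup}
d_s(u)\le2(\log^6t)\,(s/u)^{p/2}\exp\Bigl\{\sum_{i=u}^{s-1}\sigma_iR_i(u)\Bigr\}.
\end{equation}
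\end{lemma}

\begin{proof}
The sum of $(d_{i+1}(u)-d_i(u))/d_i(u)$ over $a\le i<s$ equals $\log(d_s(u)/d_a(u))+O(1/d_a(u))$, which is $O(\log t)$. Split it into vertex-steps and edge-steps, and apply Lemma~\ref{lem:conc} to each part with $M=2/d_a(u)$ and $\eta=d_a(u)^{-1/2}$. The two compensators are $\sum p/2i$ and $\sum\sigma_iR_i(u)$. This gives both forms of \eqref{eq:deg}. For \eqref{eq:degup}, start \eqref{eq:deg} at the first time the degree reaches $\log^6t$.
\end{proof}

We use this last device without comment whenever \eqref{eq:deg} serves as an upper bound for a vertex of small degree.

\subsection{Lower bound for the degree}
A vertex-step amounts to choosing one of the $2t$ half-edges uniformly. Regard the new half-edge at the old vertex as an offspring of the chosen one. Let $b_t(u)$ count the first half-edge of $u$ together with its descendants, with $b_t(u)=0$ for $t<u$. Then $d_t(u)\ge b_t(u)$, with equality if $u\ne1$ and $e_t(u)=0$. The joint law of the $b_t(u)$ does not depend on the rule used in the edge-steps.

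\begin{lemma}\label{lem:yule}
Almost surely there are numbers $\xi_u>0$ such that, with $\Gamma_p=p\,\Gamma(1+2/p)$,
\begin{align}
\#\{u:\xi_u\ge x\}&\sim\Gamma_p\,x^{-2/p}&&\text{as }x\to0,\label{eq:xi}\\
b_t(u)&=(1+o(1))\,\xi_ut^{p/2}+O(\log^3t)&&\text{as $t\to\infty$, uniformly in }u.\label{eq:b}
\end{align}
Moreover, the proportion of vertices of $G_t$ with $b_t(u)\ge k$ tends to $\int_0^1(1-y^{p/2})^{k-1}dy$.
\end{lemma}

\begin{proof}
We use the embedding of Athreya and Karlin \cite{AK68}. Let each half-edge ring at rate $1/2$. Each ring is a step, which with probability $p$ is a vertex-step choosing that half-edge. The number of steps is a Yule process of rate one, so step $t$ occurs at a moment $x_t$ with $t\sim\mathcal We^{x_t}$ for a random $\mathcal W>0$. Measured from their births, the families counted by $b$ are independent Yule processes of rate $p/2$. By Kendall's representation \cite{K66}, if $u$ is the $i$-th vertex then
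\[
b_t(u)=1+N_i\bigl(E_i(e^{p(x_t-x_u)/2}-1)\bigr),
\]
where the $E_i$ are standard exponentials and the $N_i$ are unit Poisson processes, all independent. For large $t$ we have $E_i\le2\log t$ and $|N_i(y)-y|\le y/\log t+\log^3t$ for all $i,y\le t$. Put $\xi_u=E_i(\mathcal We^{x_u})^{-p/2}$, so that $\xi_u\sim E_i(p/i)^{p/2}$ as $i\to\infty$. This gives \eqref{eq:b}; for $u>t$, note that $\xi_ut^{p/2}=O(\log t)$.

The number of $i$ with $E_i(p/i)^{p/2}\ge x$ is a sum of independent indicators whose mean is asymptotic to $\Gamma_px^{-2/p}$. Chernoff's bound and monotonicity give \eqref{eq:xi}. The last claim follows in the same way, because the $i$-th family has age $\log(pt/i)+o(1)$, and a family of age $x$ has size at least $k$ with probability $(1-e^{-px/2})^{k-1}$.
\end{proof}

In particular, for all large $t$ and $k$ with $(t/k)^{p/2}\ge\log^4t$,
\begin{equation}\label{eq:supply}
G_t\text{ has at least $k$ vertices of degree at least }(t/k)^{p/2}/C .
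\end{equation}

\section{Growth of cliques}\label{sec:growth}

Each edge from a vertex to a clique makes the next one more likely. The following lemma quantifies this.

\begin{lemma}[Absorption]\label{lem:abs}
Let $K$ and $U$ be $\mathcal F_a$-measurable sets of vertices with $|K|=k\ge1$ and $d_a(u)\ge d\ge 1$ for all $u\in U$. Suppose that $d\le k$ or $K\subset U$. Then the sum of $\sigma_s/s$, over the times $s\in[a,t)$ at which $K$ is a clique and $K\cup U$ is not, is at most
\[
\frac{C\log^3t}{\max\{k,d\}^2\,\min\{k,d\}^\vartheta}.
\]
\end{lemma}

\begin{proof}
Let $D=\max\{k,d\}$. Once $K$ is a clique, its vertices have degree at least $D/2$. A vertex $u\in U\setminus K$ with exactly $j$ neighbors in $K$ has at least $j$ common neighbors with each of the other $k-j$ vertices of $K$. So it gains a neighbor in $K$ with probability at least
\[
\frac{\sigma_s}s\,r_j,\qquad r_j=\max\{d,j\}\,\frac D2\,(k-j)(1+j)^\vartheta .
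\]
For given $u$ and $j$ this happens at most once. Hence the times at which $u$ is not yet adjacent to all of $K$ contribute at most $C\log^2t\sum_{j<k}1/r_j$. Splitting the sum at $j=k/2$ gives
\[
\sum_{j<k}\frac1{r_j}\le\frac C{Dk}\sum_{j\le k/2}\frac1{\max\{d,j\}(1+j)^\vartheta}+\frac{C\log t}{D^2k^\vartheta}\le\frac{C\log t}{D^2\min\{k,d\}^\vartheta}.
\]
Apply this to the last vertex $u$ to finish. From then on, two non-adjacent vertices of $U$ have degrees at least $D$ and at least $k$ common neighbors. The last such pair to be joined contributes at most a further $C\log^2t/(D^2k^\vartheta)$.
\end{proof}

\begin{proposition}\label{prop:nocond}
If $\theta>\theta_c$, the process condenses almost surely. If $\theta<\theta_c$, then almost surely on the event that it does not condense, $\Delta_t\ge t^{c_p-o(1)}$ and $\omega(G_t)\ge t^{\kappa-o(1)}$.
\end{proposition}

\begin{proof}
Suppose that the process does not condense. Then $\Delta_t=o(t)$. We first show that only $o(t)$ of the first $t$ steps create a triangle. The number of edge-steps with an end of degree greater than $D$ is at most $\sum_vd_t(v)\one\{d_t(v)>D\}$. A step that creates a triangle and has both ends of degree at most $D$ has conditional probability at most $D^2(1+D)^\theta\sum_wd_s(w)^2/4s^2=o(1)$. Letting $D\to\infty$ proves the claim.

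A step creates a triangle with probability at least $q-2s\sigma_s\ge0$. So $\sum_{s\le t}(q-2s\sigma_s)=o(t)$, and therefore
\begin{equation}\label{eq:fullspeed}
\sum_{s\le t}\Bigl(\frac qs-2\sigma_s\Bigr)=o(\log t),\qquad\sum_{t\le s<2t}\frac{\sigma_s}s\ge\frac1{Ct}.
\end{equation}
Let $k\le2t^{2/3}$. By \eqref{eq:supply}, at time $\lceil(k+\log t)\log^{14/p}t\rceil$ there are $k$ vertices of degree at least $\log^6t$. Since $R\ge2$ and $p/2+q=c_p$, \eqref{eq:deg} and \eqref{eq:fullspeed} show that the $k$-th largest degree of $G_t$ is at least $(t/k)^{c_p}t^{-o(1)}$, uniformly in $k$.

Let $K_i$ consist of the $2^i$ vertices of largest degree in $G_t$. Suppose that $2^I\le t^{2/3}$ and that $K_I$ is not a clique in $G_{2t}$. Then at each time in $[t,2t)$ there is $i<I$ such that $K_i$ is a clique and $K_{i+1}$ is not. By Lemma~\ref{lem:abs} and \eqref{eq:fullspeed},
\begin{equation}\label{eq:bottleneck}
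t^{-1-o(1)}\le\max_{k\le2^I}f(k),\qquad
f(k)=\begin{cases}t^{-2c_p}k^{2c_p-\vartheta},&k\le k_0,\\ t^{-c_p\vartheta}k^{c_p\vartheta-2},&k\ge k_0,\end{cases}
\end{equation}
where $k_0=t^{c_p/(1+c_p)}$. The function $f$ increases up to $k_0$ and then decreases. Its maximum $k_0^{-2-\vartheta}$ is smaller than $1/t$ by a power of $t$ exactly when $\vartheta>(1-c_p)/c_p=\theta_c$.

If $\theta>\theta_c$, then $\vartheta>\theta_c$ and \eqref{eq:bottleneck} fails. So $G_{2t}$ has a clique on $t^{2/3}/2$ vertices, which is impossible with $2t$ edges. If $\theta<\theta_c$, then $t^\kappa<k_0$ and $f(t^\kappa)=1/t$. So \eqref{eq:bottleneck} fails whenever $2^I\le t^{\kappa-\e}$, for any fixed $\e>0$.
\end{proof}

\section{Triangles and cherries below the threshold}\label{sec:disp}

Let $\mathcal D$ be the event that, for all large $t$,
\begin{equation}\label{eq:D}
d_t(u)\le(t/u)^{c_p}\log^7t\qquad\text{for all }u .
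\end{equation}

\begin{proposition}\label{prop:disp}
Let $0\le\theta<\theta_c$. Then $\Pd(\mathcal D)>0$, and $\Pd(\mathcal D)=1$ if $\theta=0$. Almost surely on $\mathcal D$, the process does not condense, $\mathcal C(G_t)=t^{2-p+o(1)}$ and $\mathcal T(G_t)\le t^{3\kappa+o(1)}$.
\end{proposition}

\begin{proof}
\textit{The event $\mathcal D$.} Suppose that \eqref{eq:D} holds at time $t$. If $xc_p<1$, the sum of $d_t(v)^x$ over any $N$ vertices is at most $\ell t(N/t)^{1-xc_p}$. A vertex $u$ has at most $\ell t^{c_p}$ neighbors. Taking $x=1$, at most $\ell t^{1-p^2/4}$ vertices $v$ have $m_t(u,v)\ge1$. For these, $F_t(u,v)\le1+d_t(v)^\theta$. Since $\theta<\theta_c$, we may now take $x=1+\theta$. So, for some $\eta>0$ and $t$ large,
\begin{equation}\label{eq:R}
R_t(u)\le2+t^{-\eta}\qquad\text{for all }u .
\end{equation}
Run the process with $\theta=0$ up to time $n$ and with the true $\theta$ afterwards. If \eqref{eq:D} holds at all times in $[n,t)$, then $\sigma_sR_s(u)\le q/s+s^{-1-\eta}$ for all $s<t$. Then \eqref{eq:degup} gives $d_t(u)\le C(t/u)^{c_p}\log^6t$, which implies \eqref{eq:D} at time $t$. So $\mathcal D$ has probability tending to one as $n\to\infty$, and the first two claims follow.

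\textit{No condensation.} Fix $x\in(1,1/c_p)$ and let $Y_t=\sum_vd_t(v)^x$. On $\mathcal D$, \eqref{eq:R} shows that $Y_{s+1}-Y_s$ has conditional mean at most $C+(xc_p+o(1))Y_s/s$. The increments up to time $t$ are at most $Ct^{x-1}$, and $x<2$. By Lemma~\ref{lem:conc},
\[
Y_t/t\le C+(xc_p+o(1))\max_{s<t}Y_s/s .
\]
Hence $Y_t=O(t)$, which excludes condensation.

\textit{Cherries.} By \eqref{eq:D}, $\mathcal C(G_t)\le\sum_vd_t(v)^2\le\ell t^{2-p}$. By Proposition~\ref{prop:nocond}, some vertex has degree at least $t^{c_p-o(1)}$ at time $\lfloor t/2\rfloor$. By Lemma~\ref{lem:conc} it has at least $t^{c_p-o(1)}$ children at time $t$, which gives the lower bound.

\textit{Triangles.} Fix $\e>0$ and $t$. Put $k=t^{\kappa+\e}$ and $P_{uv}=\min\{1,(k^2/uv)^{c_p}\}$. Stop the process at time $t$, or earlier as soon as $d_s(u)>(s/u)^{c_p}\log^7t$ for some $u$, or some pair with $uv>k^2$ has more than $k\log t$ common neighbors.

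Let $u<v$ and $uv>k^2$. Before the process stops, the edge $uv$ is created at the birth of $v$ with probability at most $\ell v^{2c_p-1}(uv)^{-c_p}$, and by an edge-step at time $s+1$ with probability at most $\ell s^{2c_p-2}k^\theta(uv)^{-c_p}$. These deterministic bounds add up to at most
\[
\ell\,t^{2c_p-1}k^\theta(uv)^{-c_p}\le P_{uv},
\]
because $\kappa(2c_p-\theta)=2c_p-1$. Each step creates only one edge. So any given set of pairs is present in the stopped graph with probability at most the product of the corresponding $P_{uv}$.

Since $2c_p>1$, we have $\sum_wP_{uw}^2\le Ck^2/u$. By Cauchy--Schwarz, $\sum_wP_{uw}P_{vw}\le Ck$ when $uv>k^2$. Such a pair has at least $j$ common neighbors with probability at most $(Ck)^j/j!$. Hence, almost surely on $\mathcal D$, the process is not stopped early when $t$ is large. As in \cite{ARS19}, we weigh triples by the product of their labels:
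\[
P_{uv}P_{uw}P_{vw}\le\min\{1,(k^3/uvw)^{2c_p}\}\le k^3/uvw .
\]
The stopped graph thus has at most $Ck^3\log^3t$ triangles on average. Markov's inequality along powers of two and the monotonicity of $\mathcal T(G_t)$ complete the proof.
\end{proof}

\section{Stability of a large clique}\label{sec:stab}

In this section and the next, $\theta>0$ is arbitrary. Fix $\delta\in(p/4,1/4)$ and put
\[
\beta=\vartheta p/4<\vartheta\delta,\qquad H_t=\{v:d_t(v)\ge t^\delta\},\qquad k_t=\sqrt{2qt}.
\]
The edges added by vertex-steps form a tree, and there are $qt+o(t)$ other edges. Therefore
\begin{equation}\label{eq:omegaup}
\omega(G_t)\le(1+o(1))k_t .
\end{equation}

Let $\Pd_n$ be the law of the following modified process. Up to time $n$, each edge-step joins the non-adjacent pair $u<v$ with the smallest $v$, and then the smallest $u$. If there is no such pair, it adds a loop at vertex $1$. We set $\sigma_s=0$ for $s<n$. With probability tending to one, these forced steps build a clique on at least $\sqrt{qn}$ vertices, add at most $\log n$ loops, and involve no vertex born after $\sqrt n\log n$. Lemma~\ref{lem:deg} remains valid for the vertices they do not involve, and \eqref{eq:deg} remains valid for all vertices when $a\ge n$.

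The next lemma says that when the clock is slow, late vertices grow through vertex-steps only.

\begin{lemma}\label{lem:slow}
There is a constant $B$ such that, with $\Pd_n$-probability tending to one, the following holds for all $t\ge n$ and $y\ge\sqrt n\log n$. If
\begin{equation}\label{eq:slowhyp}
\sum_{s<t}\sigma_s(s/y)^{2\beta}\le\log^{-B}t,
\end{equation}
then for all $y\le u\le s\le t$,
\[
d_s(u)\le(s/u)^{p/2}\log^7t,\qquad\sum_{i=u}^{t-1}\sigma_iR_i(u)=o(1),\qquad\sum_{v\ge y}d_s(v)F_s(v)\le\ell s .
\]
If $\theta\ge1$, then in addition $F_s(u)\le\ell$, and at most $\log^3t$ edge-steps up to time $t$ involve $u$ or a child of $u$.
\end{lemma}

\begin{proof}
Let $j_s(u)$ count the edge-steps up to time $s$ that involve $u$ or a child of $u$. A common neighbor of $u$ and $v$ is the parent of $u$, or the parent of $v$, or is joined to $u$ by an edge-step, or is a child of $u$ joined to $v$ by an edge-step. So $m_s(u,v)\le j_s(u)+2$.

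We prove the bounds on $d_s(u)$ and, for $\theta\ge1$, on $j_s(u)$ by induction on $s$, for all $u\ge y$ together. Suppose that they hold at all times $i<s$. Then
\[
F_i(u)\le2(i/u)^{2\beta}\log^7t\quad\text{if }\theta<1,\qquad F_i(u)\le(2\log^3t)^\theta\quad\text{if }\theta\ge1 .
\]
For $B$ large, \eqref{eq:slowhyp} gives $\sum_{i<s}\sigma_iR_i(u)=o(1)$, and \eqref{eq:degup} gives the bound on $d_s(u)$.

Now let $\theta\ge1$. At time $i$, the children of $u$ born in $[r,2r)$ number at most $(2r/u)^{p/2}\log^7t$, and each has degree at most $(i/r)^{p/2}\log^7t$. So $u$ and its children have total degree at most $C(i/u)^{p/2}\log^{15}t$. Since $2\beta=p/2$, the compensator of $j_s(u)$ is at most $1$ for $B$ large. Hence $j_s(u)\le C\log^2t$, which closes the induction.

The bound on $\sum_vd_s(v)F_s(v)$ follows from the displayed bounds, because $p/2+2\beta<1$.
\end{proof}

Fix a constant $L\ge1$ with $2L\beta\ge B+6$, and put $y_t=\sqrt t\log^Lt$.

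\begin{proposition}\label{prop:stab}
With $\Pd_n$-probability tending to one, the following hold for all $t\ge n$.
\begin{enumerate}
\item[(a)] $\omega(G_t)\ge\sqrt t/\log^{2L}t$.
\item[(b)] $\sigma[t,2t)\le t^{-\beta}\log^4t$.
\item[(c)] The conclusions of Lemma~\ref{lem:slow} hold with $y=y_t$. In particular, all vertices of $H_t$ are born before $y_t$.
\item[(d)] All but $\ell t^{1-\beta}$ of the edge-steps up to time $t$ join two distinct, previously non-adjacent vertices of $H_t$. In particular, $|H_t|\ge(1-o(1))k_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the event that the preceding estimates, including \eqref{eq:supply} with $k=\lceil3\sqrt t\rceil$, hold for all $t\ge n$. On this event the argument is a deterministic induction. Assume (a)--(d) at all times in $[n,t)$.

(c) Summing (b) over dyadic intervals bounds the left side of \eqref{eq:slowhyp} by $Ct^\beta y_t^{-2\beta}\log^4t\le C\log^{-B-2}t$.

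(d) A step $s+1>n$ is a loop, a repeated edge or an edge-step with an end born after $y_t$ with probability at most
\[
2s\sigma_s+2\sigma_s\sum_{v\ge y_t}d_s(v)F_s(v)\le\ell s\sigma_s .
\]
By (b) there are at most $\ell t^{1-\beta}$ such steps. The vertices born before $y_t$ that lie outside $H_t$ have total degree at most $y_tt^\delta\le t^{1-\beta}$.

(a) Let $t^*=\lceil t/\log^{3L}t\rceil$. If $t^*\le n$, the forced clique is large enough. Otherwise, by (d), it suffices to show that $H_{t^*}$ is a clique in $G_t$. Suppose that it is not. Apply Lemma~\ref{lem:abs} with $K$ a largest clique of $G_{t^*}$ and $U=H_{t^*}$. By (a) at time $t^*$, this gives $\sigma[t^*,t)\le\ell t^{-\vartheta\delta}$. With $y=\sqrt{t^*}\log^Lt$, the left side of \eqref{eq:slowhyp} is then at most $C\log^{-B-2}t+\ell t^{\beta-\vartheta\delta}$, so Lemma~\ref{lem:slow} applies to this $y$. As in (d), $qt-o(t)$ distinct edges lie among the vertices born before $y$. This is impossible, because $y^2=o(t)$.

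(b) Apply Lemma~\ref{lem:abs} with $K$ a largest clique of $G_t$ and $U=H_t$. The times in $[t,2t)$ at which $H_t$ is not a clique have clock time at most $\ell t^{-\vartheta\delta}$. Next take $K=H_t$, and let $U$ consist of the $\lceil3\sqrt t\rceil$ vertices of largest degree. By \eqref{eq:supply} these degrees are at least $t^{p/4}/C$. The set $U$ cannot be a clique while there are at most $2t$ edges. Since $|H_t|\ge\sqrt{qt}$, the remaining times in $[t,2t)$ have clock time at most $Ct^{-\beta}\log^3t$.
\end{proof}

Let $\mathcal E$ be the event in Proposition~\ref{prop:stab}, and fix $n$ with $\Pd_n(\mathcal E)>0$. From now on all statements hold $\Pd_n$-almost surely on $\mathcal E$, for large $t$. We first show that
\begin{equation}\label{eq:max}
\Delta_t\le\ell\sqrt t .
\end{equation}
Fix a vertex $v$. At most $y_t$ edge-steps $s+1\le t$ give $v$ a new neighbor born before $y_s$. By (c), all other contributions to its degree at step $s+1>n$ have conditional mean at most $d_s(v)(p/2s+\sigma_s\log^Cs)$. By (b), $\sum_{n\le s<t}y_s(p/2s+\sigma_s\log^Cs)\le(p+o(1))y_t$. Lemma~\ref{lem:conc} now gives
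\[
\Delta_t/y_t\le O(1)+(p+o(1))\max_{n\le s<t}\Delta_s/y_s,
\]
so $\Delta_t/y_t$ is bounded.

\section{The size of the clique}\label{sec:size}

It remains to exclude that a positive fraction of $H_t$ is on its way into the clique at the same moment.

\begin{proposition}\label{prop:size}
Along the sequence $t_i=\lfloor e^{\sqrt i}\rfloor$ we have $\omega(G_t)\sim|H_t|\sim k_t$.
\end{proposition}

For $\theta\le1$ the reason is that vertices enter the clique in the order of their degrees. For $\theta>1$ we show instead that random fluctuations separate the entrance times.

\subsection{The rate at which a vertex links to the clique}
Fix $t$ and let $a=\lceil t/\log^At\rceil$, where $A$ is a large constant. By (b),
\begin{equation}\label{eq:total}
\sigma[a,t)\le Ca^{-\beta}\log^4t .
\end{equation}
Call a vertex \textit{old} if it was born before $y_t$, and \textit{young} otherwise. Young vertices have degree at most $\ell t^{p/4}$ up to time $t$.

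Let $X$ consist of the vertices born before $\sqrt t/\log t$ and the vertices involved in an edge-step by time $a'=\lceil t^{1/2+\beta/4}\rceil$. By (c) and (d) at time $a'$, we have $|X|=o(\sqrt t)$. For $A$ large, the vertices outside $X$ are born after $y_a$, so (c) at time $a$ applies to them. In particular, an old vertex outside $X$ has degree at most $\ell$ at time $y_t$, and so has at most $\ell$ old children.

For $a\le s\le t$ define
\[
Q_s=\{v:d_s(v)\ge t^\delta\},\qquad V_s=\sum_{v\in Q_s}d_s(v),\qquad\mu_s=\sigma_sV_s/s .
\]
The sets $Q_s$ increase to $Q_t=H_t$. Let $u\notin Q_s$. By \eqref{eq:max}, each of the following three sums is at most $\ell t^{\delta+1/2+p/4}$, and so
\begin{equation}\label{eq:stray}
\sum_{v\text{ old},\,v\notin Q_s}d_s(v)+\sum_{v\text{ adjacent to }u}d_s(v)+\sum_{\substack{\text{paths }uwv\\ w\text{ or }v\text{ young}}}d_s(v)\le s\,t^{-q/4}.
\end{equation}
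The bound on the first sum and (d) give $q\sigma_s\le\mu_s\le2\sigma_s$.

By (a) and Lemma~\ref{lem:abs}, for $a\le s'\le s\le t$ and $1\le d\le t^{1/4}$,
\begin{equation}\label{eq:fast}
\sigma[s',s)>\ell d^{-\vartheta}\quad\Longrightarrow\quad\{v:d_{s'}(v)\ge d\}\text{ is a clique in }G_s .
\end{equation}
Let $r=\ell t^{-\vartheta\delta}$ be this threshold for $d=t^\delta$. Let $s^-$ be the largest $s'\ge a$ with $\sigma[s',s)>r$, if there is one. Then $Q_{s^-}$ is a clique in $G_s$.

Let $g_s(u)$ count the times $i\in[a,s)$ at which $u\notin Q_i$ and step $i+1$ is an edge-step giving $u$ a new neighbor in $Q_i$. Let $\pi_s(u)$ be the conditional probability that $g(u)$ increases at step $s+1$. If $u\notin Q_s$, then $u$ has at least $g_{s^-}(u)$ neighbors in the clique $Q_{s^-}$. By \eqref{eq:stray},
\[
\pi_s(u)\ge\sigma_sd_s(u)(1+g_{s^-}(u))^\theta\,(V_{s^-}/s-t^{-q/4}).
\]
Fix $\e>0$ with $4\e<\min\{\vartheta\delta-\beta,\,q/4,\,p/4\}$. Call $s$ \textit{good for $u$} if $s^-$ exists and neither $V$ nor $1+g(u)$ grows by a factor larger than $1+t^{-\e}$ between $s^-$ and $s$. Otherwise call $s$ \textit{bad}. At good times with $u\notin Q_s$,
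\begin{equation}\label{eq:lower}
\pi_s(u)\ge(1-Ct^{-\e})\,\mu_sd_s(u)(1+g_s(u))^\theta .
\end{equation}
Each bad time comes within clock time $r$ after $a$, or after a time at which $V$ or $1+g(u)$ first reaches some power of $1+t^{-\e}$. There are at most $\ell t^\e$ such powers, and every $\sigma_s$ is at most $r$. Hence
\begin{equation}\label{eq:bad}
\text{the bad times for $u$ have total clock time at most }t^{-\beta-2\e}.
\end{equation}

\subsection{The case $\theta\le1$}
For $z>0$ put $h_s=z\,s^{p/2}t^{-p/4}$. If $u\notin X$, then $d_{a'}(u)=b_{a'}(u)$. By \eqref{eq:deg}, \eqref{eq:b} and (c) at time $a$,
\[
b_a(u)\le d_a(u)\le(1+o(1))\xi_ua^{p/2}+o(h_a).
\]
Therefore \eqref{eq:xi} and \eqref{eq:b} give, for every fixed $z$,
\begin{equation}\label{eq:count}
\#\{u:d_a(u)\ge h_a\}=(\Gamma_pz^{-2/p}+o(1))\sqrt t .
\end{equation}

\begin{lemma}\label{lem:order}
Fix $z>0$ and $\lambda>1$, and let $U=\{v:d_a(v)\ge\lambda h_a\}$. If $H_t\setminus X$ contains a vertex $u$ with $d_a(u)\le h_a$, then all but $o(\sqrt t)$ vertices of $U$ form a clique in $G_t$.
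\end{lemma}

\begin{proof}
Let $\Phi(x)=\int_1^xw^{-\theta}dw$ and $D=t^{p/4+\e}$. Put $J_a=h_a$ if $\theta<1$, and $J_a=\exp\sqrt{\log t}$ if $\theta=1$. Let $J_s=J_a+e_s(u)-e_a(u)$. Then $u$ has at most $J_s$ old neighbors at time $s$. For $\theta=1$ this uses the last part of Lemma~\ref{lem:slow} at time $a$.

Write $m_s(u,v)=m'+m''$, where $m'$ counts the paths $uwv$ with both $w$ and $v$ old. Then $F_s(u,v)\le1+(m')^\theta+m''$. So \eqref{eq:stray} gives, while $u\notin Q_s$,
\begin{equation}\label{eq:upper}
\sigma_sR_s(u)\le(1+o(1))\,\mu_sJ_s^\theta .
\end{equation}

We discard the vertices of $U$ that start unusually slowly. For $v\in U$ let $S_v$ be the sum of $\pi_s(v)(1+g_s(v))^{-\theta}$ over the times $s\in[a,t)$ with $g_s(v)<\log^4t$. Then $\sum_{v\in U}S_v$ is the compensator of a sum bounded by $|U|\sum_{j\le1+\log^4t}j^{-\theta}=o(|U|\Phi(J_a))$. By Lemma~\ref{lem:conc}, the set $U'=\{v\in U:S_v\le\Phi(J_a)\}$ contains all but $o(\sqrt t)$ vertices of $U$.

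Fix $v\in U'$, and let $t_v$ be the first time $s\ge a$ with $d_s(v)\ge D$. Let $\mu_i'=\mu_i$ if $i$ is good for $v$, and $\mu_i'=0$ otherwise. We show by induction that
\begin{equation}\label{eq:ahead}
d_s(v)\ge\sqrt\lambda\,d_s(u)\qquad\text{for }a\le s\le\min\{t,t_v\}.
\end{equation}
This is true for $s=a$. Suppose that it holds before $s$, so that both degrees are below $D$ before $s$. By \eqref{eq:bad}, the bad times contribute $o(1)$ to $\sum\mu_iJ_i^\theta$ and $o(\Phi(J_a))$ to $\sum\mu_id_i(u)$. Here and below, sums run over $a\le i<s$. We obtain
\begin{align*}
\Phi(J_s)&\le(1+o(1))\textstyle\sum\mu_i'd_i(u)+2\Phi(J_a),\\
\Phi(1+g_s(v))&\ge(1-o(1))\textstyle\sum\mu_i'd_i(v)-2\Phi(J_a),\\
\log(d_s(u)/h_s)&\le(1+o(1))\textstyle\sum\mu_i'J_i^\theta+o(1),\\
\log(d_s(v)/\lambda h_s)&\ge(1-o(1))\textstyle\sum\mu_i'(1+g_i(v))^\theta-o(1),
\end{align*}
uniformly in $u$, $v$ and $s$. The first line is Lemma~\ref{lem:conc}, with $\eta=1/\log t$, for the sum of $(J_{i+1}-J_i)J_i^{-\theta}$, together with \eqref{eq:upper}. The second is the same lemma for the sum of $(g_{i+1}(v)-g_i(v))(1+g_i(v))^{-\theta}$ over the times with $g_i(v)\ge\log^4t$, together with \eqref{eq:lower} and the definition of $U'$. The last two lines follow from \eqref{eq:deg}, \eqref{eq:upper} and \eqref{eq:lower}, because $\sigma_iR_i(v)d_i(v)\ge\pi_i(v)$.

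The first two lines and the induction hypothesis give
\[
\Phi(J_s)\le(\lambda^{-1/2}+o(1))\,\Phi(1+g_s(v))+5\Phi(J_a).
\]
Both for $\theta<1$ and for $\theta=1$, this implies
\[
J_s\le\max\{Ch_a,\ \lambda^{-1/2}(1+g_s(v))\},
\]
with $C$ depending on $\lambda$ and $\theta$. The same bound holds at all earlier times. By \eqref{eq:total}, $h_a^\theta\,\sigma[a,t)\le C(a/t)^\beta\log^4t=o(1)$ for $A$ large. So the last two lines give
\begin{equation}\label{eq:compare}
\log\frac{d_s(u)}{h_s}\le(\lambda^{-\theta/2}+o(1))\log\frac{d_s(v)}{\lambda h_s}+o(1).
\end{equation}
The logarithm on the right is at least $-o(1)$. Hence $d_s(u)\le(1+o(1))d_s(v)/\lambda$, which completes the induction.

Since $d_t(u)\ge t^\delta>D$, \eqref{eq:ahead} forces $t_v\le t$. Let $t'$ be the largest $t_v$ with $v\in U'$. Then $d_{t'}(u)\le Dt^{-\e'}$ for some $\e'>0$ depending on $\lambda$. This follows from \eqref{eq:compare} if $t'>a$, and is clear if $t'=a$. Suppose that $U'$ is not a clique in $G_t$. Then $\sigma[t',t)\le\ell D^{-\theta}$ by \eqref{eq:fast}. As long as $d_s(u)\le Dt^{-\e'/2}$, the bound $R_s(u)\le4d_s(u)^\theta$ shows that the sum in \eqref{eq:deg}, started at $t'$, is $o(1)$. So $d_s(u)$ stays below $\ell Dt^{-\e'}$ up to time $t$, which contradicts $u\in H_t$.
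\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size} for $\theta\le1$]
Define $z_*$ by $\Gamma_pz_*^{-2/p}=\sqrt{2q}$. If $\lambda z<z_*$, the conclusion of Lemma~\ref{lem:order} contradicts \eqref{eq:omegaup} and \eqref{eq:count}. So its hypothesis fails, and $|H_t|\le(\Gamma_pz^{-2/p}+o(1))\sqrt t$. If $z>z_*$, its hypothesis holds by (d) and \eqref{eq:count}. So $\omega(G_t)\ge(\Gamma_p(\lambda z)^{-2/p}-o(1))\sqrt t$. Let $z\to z_*$ and $\lambda\to1$ through rational values. The opposite bounds are (d) and \eqref{eq:omegaup}.
\end{proof}

\subsection{The case $\theta>1$}
Now $\beta=p/4$, and \eqref{eq:total} reads $\sigma[a,t)\le\ell t^{-p/4}$. Let $I=\lceil t^{\e'}\rceil$ and $I'=\lceil I^{\theta/(\theta-1)}\rceil$, where $\e'>0$ is so small that $(I')^{\theta+1}\le t^\e$. Let $T_u$ and $T_u'$ be the times at which $g(u)$ reaches $I$ and $I'$. Put $\nu_s=(s/a)^{p/2}\mu_s$.

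\begin{lemma}\label{lem:rate}
Let $u\in H_t\setminus X$. Then $T_u'\le t$ and $t^{p/4}/\ell\le d_a(u)\le\ell t^{p/4}$. At the good times in $[T_u,T_u')$,
\[
g_s(u)^{-\theta}\pi_s(u)=(1+O(\ell/I))\,d_a(u)\nu_s,
\]
and the upper bound holds at the bad times as well.
\end{lemma}

\begin{proof}
By (c) at time $a$, we have $d_a(u)\le\ell t^{p/4}$ and $e_a(u)\le\ell$. Consider the times $s\in[a,t]$ with $e_s(u)\le2I'$. Start the second form of \eqref{eq:deg} at the first time from $a$ on at which the degree is at least $t^{p/8}$. This gives
\begin{equation}\label{eq:small}
d_s(u)\le\ell\max\{d_a(u),t^{p/8}\}\le\ell t^{p/4}.
\end{equation}
As in the proof of Lemma~\ref{lem:slow}, the young children $w$ of $u$ have total degree at most $\ell t^{p/4}$, and each has $F_s(w)\le\ell$. By \eqref{eq:total} they are involved in at most $\ell$ edge-steps after time $a$, and by (c) the same is true before $a$. There are at most $\ell$ old children. Hence $m_s(u,v)\le e_s(u)+\ell$ for all $v$.

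Every $v\notin Q_s$ with $m_s(u,v)\ge1$ appears in \eqref{eq:stray}. So the increments of $e(u)$ that are not counted by $g(u)$ have conditional mean at most
\[
\sigma_sd_s(u)\bigl(2+t^{-q/4}(3I')^\theta\bigr)\le3\sigma_sd_s(u).
\]
These add up to at most $\ell$, so $e_s(u)\le g_s(u)+\ell$. It follows that the condition $e_s(u)\le2I'$ holds up to time $\min\{t,T_u'\}$. Since $u\in H_t$, \eqref{eq:small} forces $T_u'\le t$. We also obtain, for $s<T_u'$,
\begin{equation}\label{eq:upper2}
\pi_s(u)\le\mu_sd_s(u)(g_s(u)+\ell)^\theta .
\end{equation}

By Lemma~\ref{lem:conc}, the $\pi_s(u)$ add up to at least $1$ before $g(u)$ exceeds $\log^3t$. With \eqref{eq:total}, \eqref{eq:small} and \eqref{eq:upper2}, this gives $d_a(u)\ge t^{p/4}/\ell$. The second form of \eqref{eq:deg} now yields $d_s(u)=(1+O(t^{-\e}))d_a(u)(s/a)^{p/2}$ for $s<T_u'$. The lemma follows from \eqref{eq:lower} and \eqref{eq:upper2}.
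\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size} for $\theta>1$]
Pass to continuous time by holding each $G_s$ for an independent standard exponential time $\zeta_s$. We may assume that $\zeta_s\le\log^2t$ for all $s\le t$. Define
\[
M_s=\sum_{a\le i<s}\nu_i\zeta_i,\qquad Z_u=\sum_{T_u\le s<T_u'}g_s(u)^{-\theta}\pi_s(u)\zeta_s,\qquad\Psi_u=M_{T_u}+\frac{Z_u}{d_a(u)} .
\]
Call $u$ \textit{late} if $u\in H_t\setminus(X\cup Q_{t^-})$, where $Q_{t^-}=\emptyset$ if $t^-$ does not exist. We claim that every late vertex satisfies
\begin{equation}\label{eq:tie}
|\Psi_u-M_t|\le w:=\ell\,I^{-\theta}t^{-p/4}.
\end{equation}
For each value of $g(u)$, the $\pi_s(u)$ add up to at most $C\log^2t$ while $g(u)$ has that value. So $Z_u\le\ell I^{1-\theta}$. Lemma~\ref{lem:rate} and \eqref{eq:bad} then give $|\Psi_u-M_{T_u'}|\le\ell I^{-\theta}t^{-p/4}$. By the same bound and \eqref{eq:lower}, the good times $s\ge T_u'$ with $u\notin Q_s$ have clock time at most $\ell(I')^{1-\theta}t^{-p/4}$. The bad times are covered by \eqref{eq:bad}. Since $u$ is late, the times $s<t$ with $u\in Q_s$ have clock time at most $r$. This proves \eqref{eq:tie}.

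Call an ordered pair of distinct old vertices $(u,v)$ \textit{tied} if
\[
T_u\le T_v,\qquad T_u',T_v'\le t,\qquad d_a(v)\le\ell t^{p/4},\qquad|\Psi_u-\Psi_v|\le2w .
\]
Any two late vertices are tied in some order. To bound the probability of a tie we use Meyer's time-change theorem (see \cite{BN88}). It states that counting processes with no common jumps, and with continuous compensators tending to infinity, become independent unit Poisson processes when each is parametrized by its own compensator.

Condition on the history up to the moment of step $T_v$. The processes $g(u)$ and $g(v)$ have intensities $\pi_s(u)$ and $\pi_s(v)$ and no common jumps. After step $t$, continue them as independent Poisson processes. By the theorem, on the event $T_v'\le t$ we have $Z_v=\sum_{j=I}^{I'-1}j^{-\theta}E_j$. Here the $E_j$ are independent standard exponentials, independent of the history and of the variables that determine $\Psi_u$. The first $I$ terms have means at least $(2I)^{-\theta}$, so by Fourier inversion the sum has density at most
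\[
\int_{\mathbb R}\bigl(1+x^2(2I)^{-2\theta}\bigr)^{-I/2}dx\le CI^{\theta-1/2}.
\]
A tie confines this sum to an interval of length $\ell I^{-\theta}$. So it has probability at most $\ell I^{-1/2}$.

The expected number of tied pairs is thus at most $\ell tI^{-1/2}$. By Markov's inequality and the Borel--Cantelli lemma, their number is $o(t)$ along the sequence $t_i$. Hence there are $o(\sqrt t)$ late vertices. Since $Q_{t^-}$ is a clique in $G_t$, we get $\omega(G_t)\ge|H_t|-o(\sqrt t)$. Now use (d) and \eqref{eq:omegaup}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Since $\Pd_n$ is absolutely continuous with respect to $\Pd$, it suffices to prove (i)--(iii) almost surely on $\mathcal E$. Part (i) follows from Proposition~\ref{prop:size}, because $\omega(G_t)$ is nondecreasing and $t_{i+1}/t_i\to1$. By (c) and (d), all but $o(t)$ vertices have $d_t(u)=b_t(u)$. So (iii) follows from Lemma~\ref{lem:yule}.

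We turn to (ii). For $t_{i-1}<t\le t_i$ put $H_t^+=H_{t_i}$, and let $K_t$ be a largest clique of $G_t$. Then $K_t\subset H_t^+$ and $|K_t|\sim|H_t^+|\sim k_t$. The squared degrees outside $H_t^+$ add up to $O(t^{1+\delta})$, which also bounds the number of triangles not contained in $H_t^+$. By (d) and \eqref{eq:max}, erasing loops and repeated edges changes the sum of the squared degrees by $o(t^{3/2})$. Therefore
\begin{equation}\label{eq:TC}
\mathcal T(G_t)\sim\frac{k_t^3}6,\qquad\mathcal C(G_t)=\frac12\sum_{v\in H_t^+}d_t(v)^2+o(t^{3/2}).
\end{equation}

View $d_t$ and $e_t$ as vectors indexed by the vertices. We claim that
\begin{equation}\label{eq:l2}
\|e_t-k_t\one_{K_t}\|_2=o(t^{3/4}).
\end{equation}
By (i), $\|e_t-k_t\one_{K_t}\|_1=o(t)$. Write $e_t=e'+e''$, where $e'$ comes from the edge-steps that joined distinct non-adjacent vertices of $H_t^+$. The entries of $e'$ are at most $2k_t$. By (d) and \eqref{eq:max}, $\|e''\|_1\le\ell t^{1-\beta}$ and $\|e''\|_2^2\le\ell t^{3/2-\beta}$. This proves \eqref{eq:l2}.

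By Lemma~\ref{lem:conc} and \eqref{eq:max}, $d_t(v)=e_t(v)+\sum_{s<t}p\,d_s(v)/2s+O(t^{1/3})$ uniformly in $v$. Solving this linear recursion gives
\[
d_t(v)=e_t(v)+\sum_{s<t}\frac p{2s}\Bigl(\frac ts\Bigr)^{p/2}e_s(v)+o(\sqrt t).
\]
Restrict these vectors to $H_t^+$. By \eqref{eq:l2} and the triangle inequality, $d_t$ is within Euclidean distance $o(t^{3/4})$ of
\[
k_t\one_{K_t}+\sum_{t/\log t\le s<t}\frac p{2s}\Bigl(\frac ts\Bigr)^{p/2}k_s\one_{K_s}.
\]
For $t/\log t\le s\le s'\le t$ we have $K_s\subset H_{s'}^+$, and hence $|K_s\cap K_{s'}|=k_s+o(\sqrt t)$. So the inner products of the vectors $\one_{K_s}$, divided by $k_t$, are asymptotically those of the indicators of the intervals $[0,\sqrt{s/t}]$ in $L^2[0,1]$. It follows that
\begin{align*}
\frac1{k_t^3}\sum_{v\in H_t^+}d_t(v)^2&\longrightarrow\int_0^1\Bigl(1+\frac p2\int_{y^2}^1x^{-(1+p)/2}dx\Bigr)^2dy\\
&=\int_0^1\Bigl(\frac{1-p\,y^{1-p}}{1-p}\Bigr)^2dy=\frac{6-p}{(2-p)(3-2p)} .
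\end{align*}
By \eqref{eq:TC}, $\tau(G_t)$ converges to the reciprocal of this number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
By Proposition~\ref{prop:disp}, the event $\mathcal D$ has positive probability and the process does not condense on it. Propositions~\ref{prop:nocond} and~\ref{prop:disp} then give
\[
t^{3\kappa-o(1)}\le\binom{\omega(G_t)}3\le\mathcal T(G_t)\le t^{3\kappa+o(1)},\qquad\mathcal C(G_t)=t^{2-p+o(1)} .
\]
The exponent of $\tau(G_t)$ is negative, because $\theta<\theta_c$ implies $\kappa<(2-p)/(4-p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
The case $\theta>\theta_c$ is Proposition~\ref{prop:nocond}. By Proposition~\ref{prop:disp}, the probability of condensation is zero for $\theta=0$ and less than one for $\theta<\theta_c$. It is positive for every $\theta>0$ by Theorem~\ref{thm:clique}(i), since the vertices of the clique have total degree at least $(2q-o(1))t$.
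\end{proof}

\end{document}
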